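\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\half}{\tfrac12}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bfseries On the factorization of conformal wave operators\\[3pt]
for fields of arbitrary symmetry type}

\vspace{1cm}
{\bf Abstract}
\end{center}
\begin{quotation}
We study conformally invariant wave operators for tensors and tensor-spinors of
arbitrary symmetry type on constant curvature backgrounds of dimension $n\geq3$.
All of them are written in an explicitly factorized form in terms of one family
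of commuting second-order operators. In even dimensions the formula contains
higher-order factors, called resonant, which do not occur for totally symmetric
gauge fields. We show that a non-chiral bosonic field splits into (A)dS fields of
definite mass if and only if resonant factors are absent. For a gauge field this
means that the gauge parameter is obtained by shortening the last row of the
Young diagram. All other such gauge fields have logarithmic modes. If a resonant
factor has order six or more, the wave operator on (A)dS is not a product of
second-order invariant operators at all.
\end{quotation}

\tableofcontents

\section{Introduction}

Conformal higher spin (CHS) fields obey higher-derivative equations that are
fixed by conformal symmetry. The totally symmetric gauge fields of
\cite{FT,Segal} are the best studied members of a much larger family. This family
contains gauge fields of any Young symmetry and depth \cite{Vasiliev}, among them
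the boundary values of mixed-symmetry AdS fields \cite{CG}. It also contains
fermions and fields without gauge symmetry, such as the long fields of
\cite{MetsaevLong}.

On a constant curvature background the wave operator of a symmetric CHS gauge
field is a product of second-order operators, which describe partially massless
and massive fields. For depth one this was conjectured in \cite{Tseytlin} and
established in \cite{Metsaev,NT}. Grigoriev and Hancharuk \cite{GH} found the
factors for every integer spin $s$ and depth $t\leq s$ (see \cite{HP} for a
treatment based on spin projectors).

Beyond this class, factorized forms are known for gauge fields of any Lorentz
type in four and three dimensions \cite{KP4,KP3}, for weighted differential forms
on Einstein manifolds \cite{GS}, and for spinor-valued forms on the sphere
\cite{Hong}. Related results concern symmetric tensors and tensor-spinors in flat
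space \cite{DWR} and four-derivative Weyl actions of two-column fields \cite{JM}.
For a general symmetry type, the second-order conformal operators were found by
Branson \cite{Branson2}. These results suggest that CHS operators always split
into second-order factors, up to a chiral prefactor.

In this work we treat arbitrary symmetry type, order and dimension, and find that
this expectation is only partly correct. There are three main results.
\begin{itemize}
\item Every conformal wave operator has an explicit factorized form
(Proposition~\ref{prop:main}). It is built from commuting second-order operators
$B(u)$, which reduce to the factors of \cite{GH} for symmetric tensors. In even
dimensions certain groups of these factors multiply to zero and must be replaced
by a derivative in $u$. We call the resulting factors resonant.
\item For non-chiral bosons on even-dimensional (A)dS, the solutions modulo gauge
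transformations split into fields of definite mass exactly when there are no
resonant factors (Proposition~\ref{prop:split}). Otherwise the quadratic Casimir
operator has Jordan blocks, i.e.\ there are logarithmic modes.
\item A resonant factor of order at least six rules out any factorization into
second-order invariant operators (Proposition~\ref{prop:nogo}). An example is
the gauge field with Young diagram $(3,2)$ and gauge parameter $(2,2)$, in every
even dimension $n\geq6$.
\end{itemize}
When all resonant factors have order four, we construct a second-order
factorization in some cases. We do not decide whether one exists in the others.

We use harmonic analysis on the sphere in place of tractors. The two main tools
are the spectrum generating relation of Branson, \'Olafsson and \O rsted
\cite{BOO}, which determines the eigenvalues of conformal intertwiners, and
Branson's formula for the spectra of generalized gradients \cite{Branson}.
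Avramidi and Branson \cite{AB} combined them to compute conformal operators on
particular bundles, and our treatment of the non-resonant case carries out this
strategy for all bundles. For differential forms, the resonant factor corresponds
to the exceptional factor of \cite{GS}.

Section~\ref{sec:fields} sets up the notation and constructs $B(u)$.
Section~\ref{sec:CHS} contains the factorization formula, examples and the
analysis of gauge invariance. The consequences of resonance are derived in
Section~\ref{sec:res}. The Appendix proves the spectral formula for gradients in
the form we need.

\section{Fields of arbitrary symmetry type on constant curvature spaces}
\label{sec:fields}

\subsection{Weights and gradients}

The background has dimension $n\geq3$, any signature, and curvature
$R_{abcd}=\kappa(g_{ac}g_{bd}-g_{ad}g_{bc})$. We work locally and with complex
fields. Put $m=\lfloor n/2\rfloor$. An irreducible $so(n)$-module $V_\lambda$ has
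highest weight $\lambda=(\lambda_1,\dots,\lambda_m)$. The entries are all
integers or all half-integers, with
$\lambda_1\geq\dots\geq\lambda_{m-1}\geq|\lambda_m|$, and $\lambda_m\geq0$ for odd
$n$. For tensors they are the row lengths of a Young diagram. We denote the space
of $V_\lambda$-valued fields by $\cE_\lambda$ and set
\begin{equation}
l_b=\lambda_b+\tfrac n2-b\,,\qquad c(\lambda)=\sum_b\lambda_b(\lambda_b+n-2b)\,.
\end{equation}

The module $\CC^n\otimes V_\lambda$ is a multiplicity-free sum of modules
$V_\mu$. Here $\mu$ runs over the dominant weights among $\lambda\pm e_b$,
together with $\lambda$ itself if $n$ is odd and $\lambda_m>0$. Let $\Pi_\mu$ be
the projector onto $V_\mu$, taken to be zero if $V_\mu$ does not occur. The
generalized gradients are $G_\mu=\Pi_\mu\nabla:\cE_\lambda\to\cE_\mu$, so that
$G_\mu^*G_\mu=-\nabla^a(\Pi_\mu)_{ab}\nabla^b$. We put
$w_\mu=\half(c(\mu)-c(\lambda))$. Thus $w_{\lambda\pm e_b}=\half\pm l_b$ and
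$w_\lambda=0$.

The shape of $\lambda$ enters through the numbers
\begin{equation}
p_i=|l_i|+\half\quad(1\leq i\leq m)\,,\qquad
q_i=l_{i-1}-\half\quad\big(2\leq i\leq\lfloor\tfrac{n+1}2\rfloor\big)\,.
\end{equation}
For odd $n$ we also set $p_{m+1}=\lambda_{m+1}=0$. Then
$q_i-p_i=\lambda_{i-1}-|\lambda_i|$. Define
\begin{equation}
I'=\{\,i\geq2:\ p_i<q_i\,\}\,,\qquad I=\{1\}\cup I'\,.
\end{equation}
In other words, $i\in I'$ when row $i-1$ is longer than row $i$.

\subsection{Reduction to the sphere}

We call a differential operator \emph{invariant} if it commutes with
infinitesimal isometries. Such an operator has a unique normal form
$\sum_kT_k^{a_1\dots a_k}\nabla_{(a_1}\cdots\nabla_{a_k)}$ with constant
$so(n,\CC)$-invariant tensors $T_k$. Bringing a product to normal form uses only
that $[\nabla_a,\nabla_b]$ is $\kappa$ times a Lorentz generator. For
$\kappa\neq0$, rescaling $\nabla$ by $\sqrt\kappa$ therefore identifies invariant
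operators and their products with those on the unit sphere.

A conformal Killing vector $\xi$ acts on a field of dimension $\Delta$ by
$\xi\cdot\nabla+\Delta\theta$ plus a Lorentz rotation with parameter
$\nabla_{[a}\xi_{b]}$. Here $\theta=\frac1n\nabla\cdot\xi$.

\begin{lemma}\label{lem:transfer}
Consider an operator that is polynomial and homogeneous in $\nabla$ and $\kappa$,
counted with weights $1$ and $2$, and has constant invariant coefficients. If it
vanishes, or is conformally invariant, on the unit sphere, then the same is true
for every $\kappa$ and every signature.
\end{lemma}
\begin{proof}
The first claim follows from the normal form. For the second, note that
$\nabla_a\nabla_b\theta=-\kappa g_{ab}\theta$. All derivatives of $\xi$ are thus
linear in $(\xi,\nabla_{[a}\xi_{b]},\theta,\nabla\theta)$, with coefficients
polynomial in $\kappa$. The same holds for the normal form of the conformal
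variation of the operator. On a sphere of any radius these four quantities take
arbitrary values at a point. So the coefficients vanish for all $\kappa>0$, and
hence identically. As complex tensors they do not depend on the signature.
\end{proof}

\subsection{Spectra of invariant operators}

On the unit sphere, $\cE_\lambda$ decomposes into the $so(n+1)$-modules
$V_\alpha$ that contain $V_\lambda$, each occurring once. Put
\begin{equation}
a_i=\alpha_i+\tfrac{n+1}2-i\,,\qquad x_i=a_i^2\,.
\end{equation}
By the branching rule, the $a_i$ vary independently over
\begin{equation}\label{ranges}
a_1\in p_1+\ZZ_{\geq0}\,,\qquad
a_i\in R_i:=\{p_i,p_i+1,\dots,q_i\}\quad(2\leq i\leq m)\,,
\end{equation}
and, for odd $n$, over $a_{m+1}\in\{-q_{m+1},\dots,q_{m+1}\}$. The sets $R_i$ are
pairwise disjoint, and $a_i$ is constant unless $i\in I$. An invariant operator
on $\cE_\lambda$ acts on each $V_\alpha$ as a number and is determined by these
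numbers. For example, $-\nabla^2$ acts as $c(\alpha)-c(\lambda)$, where
$c(\alpha)=\sum_i\alpha_i(\alpha_i+n+1-2i)$.

\begin{lemma}\label{lem:grad}
Let $g_\mu$ be the eigenvalue of $G_\mu^*G_\mu$ on $V_\alpha$. Then
\begin{equation}\label{gen}
u+\frac{n-1}2-\sum_\mu\frac{g_\mu}{u-w_\mu}
=\chi(u)\,\frac{u^2-x_1}{u-p_1}\prod_{i\in I'}\frac{u^2-x_i}{(u-p_i)(u+q_i)}\,,
\end{equation}
where $\chi(u)=(u-\half)/(u-\half+|\lambda_m|)$ for even $n$ and $\chi=1$ for odd
$n$.
\end{lemma}

This is a generating function for Theorems 4.1 and 5.2 of \cite{Branson}. A
direct proof is given in Appendix~\ref{app}. The numbers $w_\mu$ are distinct,
except for $\mu=\lambda\pm e_m$ when $n$ is even and $\lambda_m=0$. For every
other $\mu$, the residue of \eqref{gen} gives
\begin{equation}\label{gmu}
g_\mu=c_\mu\prod_{i\in I}(x_i-w_\mu^2)\,,
\end{equation}
with $c_\mu\neq0$ independent of $\alpha$.

We also need the algebra $\cD$ of all invariant operators on $\cE_\lambda$. It is
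a quotient of the centralizer of $so(n)$ in $U(so(n+1))$. This centralizer is
generated by the centres of $U(so(n+1))$ and $U(so(n))$ \cite{Knop}, and the
latter acts by constants. Together with the Harish-Chandra isomorphism this gives
the following.

\begin{lemma}\label{lem:alg}
Let $n$ be even. Every $D\in\cD$ is the action of a Casimir element of the
isometry algebra, and its eigenvalue is a symmetric polynomial in
$x_1,\dots,x_m$. For fixed allowed values of $x_2,\dots,x_m$, the resulting
polynomial in $x_1$ is determined by $D$, and its degree is at most half the
order of $D$.
\end{lemma}

The last sentence holds because $x_1$ takes infinitely many values, and an
operator of order $k$ is bounded in $L^2$ by a multiple of $(1-\nabla^2)^{k/2}$.

\subsection{A commuting family of second-order operators}

Set $N_\lambda=\sum_{b\leq m}\lambda_b$ for odd $n$ and
$N_\lambda=\sum_{b<m}\lambda_b+\lambda_m^2$ for even $n$. For $i\in I'$ let
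\begin{equation}\label{gamma}
\gamma_i=\frac1{\chi(-q_i)}\,
\frac{\prod_{j\in I}(q_i+p_j)}{\prod_{j\in I'\setminus i}(q_i+q_j)}\,.
\end{equation}
Our basic object is the following operator, which is a polynomial in $u^2$:
\begin{multline}\label{B}
B(u)=\prod_{j\in I'}(q_j^2-u^2)\,\Big[-\nabla^2
+\kappa\Big(N_\lambda+\frac{(n-1)^2}4-u^2\Big)\\
+\sum_{i\in I'}\frac{\gamma_i}{q_i^2-u^2}\,
\nabla^a(\Pi_{\lambda-e_{i-1}})_{ab}\nabla^b\Big]\,.
\end{multline}
The bracket is a Klein--Gordon operator plus one divergence term for each corner
of the Young diagram.

\begin{prop}\label{prop:B}
On the unit sphere $B(u)$ acts on $V_\alpha$ as $\prod_{i\in I}(x_i-u^2)$. On any
constant curvature background the operators $B(u)$ commute, and
\begin{equation}\label{null}
\prod_{u\in R_i}B(u)=0\qquad(i\in I',\ i\leq m)\,.
\end{equation}
\end{prop}
\begin{proof}
Partial fractions in $u^2$ give
\begin{multline}\label{pf}
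\frac{\prod_{i\in I}(x_i-u^2)}{\prod_{i\in I'}(q_i^2-u^2)}
=x_1+\sum_{i\in I'}(x_i-q_i^2)-u^2\\
+\sum_{i\in I'}\frac1{q_i^2-u^2}\,
\frac{\prod_{j\in I}(x_j-q_i^2)}{\prod_{j\in I'\setminus i}(q_j^2-q_i^2)}\,.
\end{multline}
The quantity $x_1+\sum(x_i-q_i^2)$ differs from $c(\alpha)-c(\lambda)$ by a
constant. At $\alpha=(\alpha_1,\lambda_1,\lambda_2,\dots)$ we have $a_i=q_i$ for
$i\geq2$ and $c(\alpha)-c(\lambda)=\alpha_1(\alpha_1+n-1)-N_\lambda$. So this
quantity is the eigenvalue of $-\nabla^2+N_\lambda+(n-1)^2/4$. Next, the residue
of \eqref{gen} at $u=-q_i$ reads
\begin{equation}
\prod_{j\in I}(x_j-q_i^2)=-\frac{g_{\lambda-e_{i-1}}}{\chi(-q_i)}
\prod_{j\in I}(q_i+p_j)\prod_{j\in I'\setminus i}(q_j-q_i)\,.
\end{equation}
Hence \eqref{pf} is the eigenvalue of the bracket in \eqref{B}. The other claims
follow from \eqref{ranges} and Lemma~\ref{lem:transfer}.
\end{proof}

Thus, up to normalization, $B(u)$ is the action of the Capelli determinant of the
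isometry algebra. For symmetric fields, identities of the type \eqref{null}
appear in \cite{HT}.

\section{Conformal higher spin fields}\label{sec:CHS}

\subsection{Wave operators}

Let $\bar\lambda=(\lambda_1,\dots,\lambda_{m-1},-\lambda_m)$ for even $n$ and
$\bar\lambda=\lambda$ for odd $n$. A \emph{wave operator} of order $2r>0$ is a
conformally invariant differential operator from fields in $\cE_\lambda$ of
dimension $\frac n2-r$ to fields in $\cE_{\bar\lambda}$ of dimension
$\frac n2+r$. By the classification of conformally invariant operators
\cite{BC,Slovak}, it is unique up to a factor and exists in the following cases.
\begin{itemize}
\item[(i)] $n$ is even and $r-|\lambda_m|\in\ZZ_{\geq0}$. We set
$r_0=|\lambda_m|$.
\item[(ii)] $n$ is odd, $2r\in\ZZ$, and either $r+\lambda_1\in\ZZ$ or
$r<\lambda_m$. We choose $r_0\in\{0,\half\}$ with $r-r_0\in\ZZ$.
\end{itemize}
Our proofs use the existence statement only for $r=r_0$.

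Define $M:\cE_\lambda\to\cE_{\bar\lambda}$ as follows. If $r_0=0$, then $M=1$. If
$n$ is odd and $r_0=\half$, then $\lambda_m>0$ and $M=G_\lambda$, which is a wave
operator by \cite{Fegan}. If $n$ is even and $r_0>0$, then $M$ is the product of
the $2r_0$ gradients that change $\lambda_m$ to $-\lambda_m$ in unit steps. This
is also a wave operator. Indeed, $V_{\bar\lambda}$ does not occur in
$(\CC^n)^{\otimes k}\otimes V_\lambda$ for $k<2r_0$ and occurs once for $k=2r_0$,
so every invariant operator of order $2r_0$ is a multiple of $M$.

\subsection{Factorization of CHS operators}

Put
\begin{equation}
U=\{r_0+\half,\ r_0+\tfrac32,\ \dots,\ r-\half\}\,,\qquad
P(x)=\prod_{u\in U}(x-u^2)\,.
\end{equation}
We call $i\in I'$ \emph{resonant} if $q_i\in U$. For odd $n$ this never happens:
either $q_i-r+\half\notin\ZZ$, or $q_i\geq\lambda_m>r$. For even $n$ it means
\begin{equation}\label{rescond}
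\lambda_{i-1}>|\lambda_i|\qquad\text{and}\qquad l_{i-1}\leq r\,.
\end{equation}
In this case $R_i\subset U$, and the naive product $\prod_{u\in U}B(u)$ vanishes
by \eqref{null}. We therefore introduce the resonant factor
\begin{equation}\label{C}
C_i=\sum_{u\in R_i}\frac{dB}{du}(u)\prod_{v\in R_i\setminus u}B(v)\,,
\end{equation}
of order $2(\lambda_{i-1}-|\lambda_i|+1)$. Let $U_0$ be $U$ with all resonant
sets $R_i$ removed.

\begin{prop}\label{prop:main}
In cases {\rm(i)} and {\rm(ii)}, the wave operator on any constant curvature
background is
\begin{equation}\label{main}
A=M\,F\,,\qquad F=\prod_{u\in U_0}B(u)\prod_{i\ {\rm resonant}}C_i\,.
\end{equation}
All factors of $F$ commute.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:transfer} we may work on the unit sphere.

\emph{Eigenvalues.} Let $F_\epsilon=\prod_{u\in U}B(u+\epsilon)$, and let $\nu$
be the number of resonant indices. By \eqref{null} and \eqref{C},
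$F_\epsilon=\epsilon^\nu F+O(\epsilon^{\nu+1})$. The eigenvalue of $F_\epsilon$
on $V_\alpha$ is
\begin{equation}\label{Feps}
F_\epsilon(\alpha)=\prod_{i\in I}\prod_{u\in U}(a_i-u-\epsilon)(a_i+u+\epsilon)\,.
\end{equation}
Its coefficient of $\epsilon^\nu$ is
\begin{equation}\label{Feig}
F(\alpha)=\prod_{i\in I\ \text{not resonant}}P(x_i)
\prod_{i\ \text{resonant}}\big(-2a_iP'(x_i)\big)\,.
\end{equation}

Suppose $V_\alpha$ and $V_\beta$ occur in $\cE_\lambda$, and put
$d=\half(c(\beta)-c(\alpha))$. If $\beta=\alpha+e_i$, then $i\in I$ and
$d=a_i+\half$. The products in \eqref{Feps} telescope, so that
\begin{equation}
(d-r-\epsilon)(d+r_0+\epsilon)F_\epsilon(\beta)
=(d+r+\epsilon)(d-r_0-\epsilon)F_\epsilon(\alpha)\,.
\end{equation}
Taking the coefficient of $\epsilon^\nu$ gives
\begin{equation}\label{rec}
(d-r)(d+r_0)F(\beta)=(d+r)(d-r_0)F(\alpha)\,.
\end{equation}
This relation is unchanged when $\alpha$ and $\beta$ are exchanged, so it holds
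for $\beta=\alpha-e_i$ too. It is trivially true for $\beta=\alpha$.

\emph{Conformal invariance.} We follow the method of \cite{BOO}. It suffices to
consider $\xi=\nabla\omega$, where $\omega$ is a linear function on
$\mathbb{R}^{n+1}$ restricted to the sphere. Then $\theta=-\omega$, the Lorentz
rotation vanishes, and $[\nabla^2,\omega]=2\xi\cdot\nabla-n\omega$. So $\xi$ acts
on fields of dimension $\frac n2\mp r$ as $\half[\nabla^2,\omega]\pm r\omega$.

Let $\omega_{\beta\alpha}$ be the component $V_\alpha\to V_\beta$ of
multiplication by $\omega$. It vanishes unless $\beta=\alpha\pm e_i$, or $n$ is
even and $\beta=\alpha$. The corresponding component of the action of $\xi$ is
$(-d\pm r)\omega_{\beta\alpha}$. Conformal invariance of $A$ is therefore
equivalent to
\begin{equation}\label{goal}
(d-r)F(\beta)\,M\omega_{\beta\alpha}=(d+r)F(\alpha)\,\omega_{\beta\alpha}M\,.
\end{equation}
The invariance of $M$ says that
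$(d-r_0)M\omega_{\beta\alpha}=(d+r_0)\omega_{\beta\alpha}M$. Unless $d=r_0=0$,
there is thus a map $Z$ with $M\omega_{\beta\alpha}=(d+r_0)Z$ and
$\omega_{\beta\alpha}M=(d-r_0)Z$. Then \eqref{goal} follows from \eqref{rec}.

The case $d=r_0=0$ arises in two ways. In the first, $n$ is even, $\lambda_m=0$
and $\beta=\alpha$. Then $V_\lambda$ extends to $O(n)$, so the antipodal map acts
on $\cE_\lambda$. It is a scalar on $V_\alpha$ and reverses the sign of $\omega$,
whence $\omega_{\alpha\alpha}=0$. In the second, $n$ is odd and $a_{m+1}$ changes
between $-\half$ and $\half$. Then $m+1\in I$ and $\half\in U$, so
$F(\alpha)=F(\beta)=0$. In both cases \eqref{goal} holds.

\emph{Non-vanishing.} Take $a_i=q_i$ for all $i\geq2$. By \eqref{Feig},
$F(\alpha)$ is a nonzero multiple of $P(x_1)$. Consider a gradient entering $M$.
For even $n$, either it or its adjoint moves the last entry $j\neq0$ of the
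weight in the direction of zero, and then $|w_\mu|=|j|-\half<a_i$ for all $i$.
For odd $n$ we have $w_\mu=0$ and all $a_i>0$. So by \eqref{gmu}, $M^*M$ has
degree $2r_0$ in $x_1$, and $A^*A$ has degree $2r$. Hence $A$ has a nonzero
symbol of order $2r$. This symbol does not depend on $\kappa$.
\end{proof}

\subsection{Explicit form of the factors}

For $\lambda=(s,0,\dots,0)$ with $s\geq1$ one has $I'=\{2\}$,
$q_2=s+\frac{n-3}2$ and $\gamma_2=(n+2s-2)(n+s-3)$. Represent the field as a
harmonic polynomial in an auxiliary vector $z$ and put $u=q_2-k$. Then
\eqref{B} becomes
\begin{multline}
\frac{B(q_2-k)}{k(n+2s-k-3)}=-\nabla^2-\kappa\big((n+s-k-2)(s-k-1)-s\big)\\
+\frac{(n+2s-4)(z\cdot\nabla)(\partial_z\cdot\nabla)
-z^2(\partial_z\cdot\nabla)^2}{k(n+2s-k-3)}\,.
\end{multline}
This is the operator $\bar B_k$ of \cite{GH}, where $\kappa=2J/n$. For even $n$
and $r=s+\frac n2-1-t$ with $1\leq t\leq s$, there is no resonance and $U$
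corresponds to $k=t,\dots,t+r-1$. So \eqref{main} contains the main formula of
\cite{GH}.

For a two-row diagram $(s_1,s_2)$ with $s_1>s_2>0$ and $n\geq6$, one has
$I'=\{2,3\}$, $q_2=s_1+\frac{n-3}2$, $q_3=s_2+\frac{n-5}2$, and
\begin{equation}
\begin{aligned}
\gamma_2&=\frac{n+s_1+s_2-3}{n+s_1+s_2-4}\,(n+2s_1-2)(n+s_1-4)\,,\\
\gamma_3&=\frac{n+s_1+s_2-3}{n+s_1+s_2-4}\,(n+2s_2-4)(n+s_2-5)\,.
\end{aligned}
\end{equation}
For example, take $n=6$, $\lambda=(3,2,0)$ and $r=4$. The set
$R_3=\{\half,\frac32,\frac52\}$ is resonant, and
\begin{equation}\label{example}
A=B(\tfrac72)\,\frac{d}{d\epsilon}
\Big[B(\half+\epsilon)B(\tfrac32+\epsilon)B(\tfrac52+\epsilon)\Big]_{\epsilon=0}\,.
\end{equation}

For fermions of odd order with $|\lambda_m|=\half$, the operator $M$ is of Dirac
or Rarita--Schwinger type and $U=\{1,2,\dots,r-\half\}$.

\subsection{Gauge invariance}\label{sec:gauge}

Let $n$ be even. Fix a row $k<m$ with $h:=\lambda_k-|\lambda_{k+1}|>0$, and put
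$\lambda^\tau=\lambda-\tau e_k$ for $0\leq\tau\leq h$. Let $G_\tau$ be the
gradient $\cE_{\lambda^{\tau-1}}\to\cE_{\lambda^\tau}$, i.e.\ the projected
divergence in row $k$. Define
\begin{equation}
Q_\tau=G_1^*\cdots G_\tau^*:\ \cE_{\lambda^\tau}\to\cE_\lambda\,,\qquad
u_\tau=q_{k+1}-\tau\,,
\end{equation}
with $Q_0=1$. The numbers $u_0,\dots,u_h$ make up $R_{k+1}$. The CHS gauge field
of depth $t$ in row $k$, where $1\leq t\leq h$, has
\begin{equation}
r=l_k-t\,,\qquad\delta\phi=Q_t\varepsilon\,.
\end{equation}
Up to a factor, $Q_t$ is the only invariant operator of order at most $t$ between
these spaces, so this is the usual gauge transformation.

\begin{prop}\label{prop:gauge}
One has $B(u_h)Q_h=0$. For $0\leq\tau<h$ there are constants $c_\tau\neq0$ with
\begin{equation}\label{step}
B(u_\tau)\,Q_\tau=c_\tau\,Q_{\tau+1}G_{\tau+1}\,.
\end{equation}
\end{prop}
\begin{proof}
On the sphere both sides vanish on $V_\alpha\subset\cE_{\lambda^\tau}$ unless
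$V_\alpha$ also occurs in $\cE_\lambda$, so we consider only such $\alpha$. For
$\tau=h$ they have $a_{k+1}=u_h$, which proves the first claim.

For $\tau<h$, apply \eqref{gmu} to $\lambda^\tau$. The eigenvalue of
$G_{\tau+1}^*G_{\tau+1}$ is a nonzero multiple of $\prod_i(x_i-u_\tau^2)$, where
$i$ runs over $I$ or over $I\cup\{k\}$. If $k\notin I$, the extra factor is the
nonzero constant $p_k^2-u_\tau^2$. Now use Proposition~\ref{prop:B}.
\end{proof}

Iterating \eqref{step}, in the same way as was done for symmetric fields in
\cite{GH}, gives
\begin{equation}\label{gaugeid}
\Big(\prod_{\tau=t}^{h}B(u_\tau)\Big)Q_t=0\,,\qquad
\prod_{\tau=0}^{t-1}B(u_\tau)=c\,Q_tQ_t^*\,,\quad c\neq0\,.
\end{equation}
Since $u_t=r-\half$, the numbers $u_t,\dots,u_h$ lie in $U_0$. The first identity
therefore shows that $AQ_t=0$.

By \eqref{step}, a single factor $B(u_\tau)$ with $\tau\geq1$ is invariant under
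$\delta\phi=Q_\tau\varepsilon$ if $G_{\tau+1}\varepsilon=0$. No constraint is
needed for $\tau=h$. Moreover, take $\lambda_m=0$ and $\kappa=-1$. On
divergence-free fields $B(u)$ is then proportional to
$\nabla^2-E_0(E_0-n+1)+\sum_b\lambda_b$, with $E_0=\frac{n-1}2+u$. For $u=u_\tau$
this gives $E_0=n-1+\lambda_k-k-\tau$, the lowest energy of the partially
massless field of depth $\tau$ in row $k$ \cite{AG}.

\section{Resonant factors}\label{sec:res}

In this section $n$ is even, $\lambda_m=0$ and $\kappa\neq0$, so that $A=F$. In
the proofs we rescale to $\kappa=1$.

Given a resonant index $i$, we set $x_j=q_j^2$ for all $j\neq1,i$. For $D\in\cD$
we write $D(x,y)$ for its eigenvalue polynomial at $x_1=x$, $x_i=y$, and
$D'(x,y)$ for the derivative in $x$. By Lemma~\ref{lem:alg}, $D(x,y)=D(y,x)$. By
\eqref{Feig} there is a constant $c\neq0$ with
\begin{equation}\label{lines}
A(x,a^2)=c\,a\,P'(a^2)\,P(x)\qquad(a\in R_i)\,.
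\end{equation}
In particular, for $u,v\in R_i$,
\begin{equation}\label{slope}
A(v^2,u^2)=0\,,\qquad v\,A'(v^2,u^2)=u\,A'(u^2,v^2)\neq0\,.
\end{equation}

\subsection{Spectrum and logarithmic modes}

Let $\cH$ be the space of solutions of $A\phi=0$ in formal power series at a
point. For a gauge field we take the quotient by the image of $Q_t$. Casimir
elements commute with $Q_t$, so $\cD$ acts on $\cH$.

\begin{prop}\label{prop:split}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] there is no resonant index;
\item[\rm(b)] $A$ is proportional to a product of operators $B(u)$;
\item[\rm(c)] $\cH$ is a direct sum of eigenspaces of $\nabla^2$.
\end{itemize}
If they hold, put $S_i=\{a\in R_i:a>r\}$. Then
\begin{equation}\label{decomp}
\cH=\bigoplus_{u\in U}\ \bigoplus_{\mathbf a\in\prod_{i\in I'}S_i}\cH(u,\mathbf a)\,,
\end{equation}
where $B(z)$ acts on $\cH(u,\mathbf a)$ as
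$\kappa(u^2-z^2)\prod_{i\in I'}(a_i^2-z^2)$ for every $z$.
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b) follows from Proposition~\ref{prop:main}.

(b)$\Rightarrow$(a). Suppose $i$ is resonant. By \eqref{lines}, $A(x,q_i^2)$ is a
nonzero polynomial with a root at $x=q_i^2$. Each factor $B(z)$ contributes a
multiple of $x-z^2$, so some factor has $z^2=q_i^2$. But this factor vanishes
identically at $x_i=q_i^2$, a contradiction.

(a)$\Rightarrow$(c). Let $N=|I|$. As a polynomial in $-z^2$, $B(z)$ is monic of
degree $N$. Regard its other $N$ coefficients as coordinates on $\CC^N$, so that
each $B(z)$ becomes an affine function. By the Vandermonde determinant, any $N$
of these functions with distinct $z^2$ have independent differentials and one
common zero. Any $N+1$ of them have no common zero.

Consider the $N$ polynomials
\begin{equation}\label{ideal}
\prod_{u\in U}B(u)\,,\qquad\prod_{a\in S_i}B(a)\quad(i\in I')\,.
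\end{equation}
They all annihilate $\cH$. The first is $A$. If $S_i=R_i$, we use \eqref{null}.
If $S_i\neq R_i$, then (a) gives $l_i<r<l_{i-1}$. So the field is a gauge field
in row $k=i-1$, and we use the second identity in \eqref{gaugeid}.

The sets $U$ and $S_i$ are pairwise disjoint sets of positive numbers. Hence the
polynomials \eqref{ideal} have one common zero for each pair $(u,\mathbf a)$, and
their Jacobian is nonzero there. The quotient of the polynomial ring by them is
therefore a direct sum of copies of $\CC$, one for each pair. Since $\cH$ is a
module over this quotient, we obtain \eqref{decomp}. One of the coordinates is
$-\nabla^2$ plus a constant, so (c) follows.

(c)$\Rightarrow$(a). Suppose $i$ is resonant, and choose $u$ and $v=u+1$ in
$R_i$. Define two linear functionals on $\cD$:
\begin{equation}
\varphi(D)=D(v^2,u^2)=D(u^2,v^2)\,,\qquad
\psi(D)=v\,D'(v^2,u^2)-u\,D'(u^2,v^2)\,.
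\end{equation}
Then $\varphi$ is multiplicative and
$\psi(D_1D_2)=\psi(D_1)\varphi(D_2)+\varphi(D_1)\psi(D_2)$. By \eqref{slope},
$\varphi(A)=\psi(A)=0$. On the other hand, $\psi(-\nabla^2)=v-u=1$.

Consider Lorentz-invariant formal series $\Phi$ with values in
$V_\lambda\otimes V_\lambda^*$. We view each of them as a multiplet of fields in
$\cE_\lambda$. The symmetrized covariant derivatives of $\Phi$ at the base point
are arbitrary invariant tensors, dual to the coefficients $T_k$ of the normal
form. So evaluating $\operatorname{tr}(D\Phi)$ at the base point identifies these
series with all linear functionals on $\cD$. Let $\Phi$ and $\Psi$ correspond to
$\varphi$ and $\psi$. The product rules above become
\begin{equation}
D\Phi=\varphi(D)\Phi\,,\qquad D\Psi=\varphi(D)\Psi+\psi(D)\Phi\,.
\end{equation}
Thus $A\Phi=A\Psi=0$, and $\Phi,\Psi$ form a Jordan block for $\nabla^2$.

It remains to check that the block survives in $\cH$ for a gauge field. The
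operator $K=\prod_{\tau=t}^hB(u_\tau)$ annihilates pure gauge fields by
\eqref{gaugeid}. None of $u_t,\dots,u_h$ equals $u$, $v$ or any $q_j$, so
$\varphi(K)\neq0$. Hence no nonzero component of $\Phi$ is pure gauge, and (c)
fails.
\end{proof}

The proof of \eqref{decomp} applies equally to smooth solutions on an open set.
For Fradkin--Tseytlin fields $S_2=\{q_2\}$, and the masses in \eqref{decomp} are
those found in \cite{Metsaev}.

For a gauge field in row $k$, condition \eqref{rescond} selects the indices
$i\in I'$ with $i\geq k+2$. Hence \emph{a CHS gauge field splits into (A)dS
fields of definite mass if and only if $k$ is the last row of its Young diagram.}
The boundary values of unitary massless AdS fields have $k$ in the uppermost
block of the diagram \cite{CG}. Those with $\lambda_m=0$ therefore have
logarithmic modes unless the diagram is rectangular.

\subsection{Obstruction to second-order factorization}

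Proposition~\ref{prop:split} leaves room for second-order factors outside the
family $B(u)$. The next statement excludes these as well.

\begin{prop}\label{prop:nogo}
Suppose some resonant index $i$ has $\lambda_{i-1}-\lambda_i\geq2$. Then $A$ is
not a product of any number of invariant operators on $\cE_\lambda$ of order at
most two.
\end{prop}
\begin{proof}
Choose three consecutive elements $u=a-1$, $a$, $v=a+1$ of $R_i$. Note that
$a\geq\frac32$. Assume that a factorization exists. By Lemma~\ref{lem:alg}, each
factor $D(x,y)$ is affine in $x$ for $y=u^2,a^2,v^2$.

The polynomial $A(x,u^2)$ has a simple root at $x=v^2$, so exactly one factor $D$
vanishes at $(v^2,u^2)$. Write $A=DE$. By symmetry, $D(u^2,v^2)=0$ and
$E(v^2,u^2)=E(u^2,v^2)\neq0$. Then \eqref{slope} gives
$vD'(v^2,u^2)=uD'(u^2,v^2)\neq0$. After rescaling $D$,
\begin{equation}
D(x,u^2)=u\,(x-v^2)\,,\qquad D(x,v^2)=v\,(x-u^2)\,.
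\end{equation}
Setting $x=a^2$ and using symmetry again, we find
\begin{equation}
D(u^2,a^2)=-(a-1)(2a+1)\,,\qquad D(v^2,a^2)=(a+1)(2a-1)\,.
\end{equation}
These two values determine the affine function $D(x,a^2)$. Its root is
\begin{equation}
x_*=\frac{(2a^2+a-1)u^2+(2a^2-a-1)v^2}{4a^2-2}=a^2-\frac1{2a^2-1}\,.
\end{equation}
By \eqref{lines}, $x_*$ must be a root of $P$. But $(a-1)^2<x_*<a^2$, and $P$ has
no root in this interval.
\end{proof}

The proof does not use $\lambda_m=0$. It applies to the operator $F$ of chiral
and fermionic fields as well, with $|\lambda_i|$ in place of $\lambda_i$.

In particular, the gauge invariant operator \eqref{example} does not factorize
into second-order operators. The same holds for the diagram $(3,2)$ with gauge
parameter $(2,2)$ in every even $n\geq6$. The bound on
$\lambda_{i-1}-\lambda_i$ cannot be lowered:

\begin{prop}\label{prop:yes}
Let $i$ be resonant with $\lambda_{i-1}-\lambda_i=1$. Suppose that either
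$I'=\{i\}$, or $I'=\{k+1,i\}$ and the field is a gauge field of depth one in row
$k$. Then $A$ is a product of $r$ second-order invariant operators.
\end{prop}
\begin{proof}
Write $R_i=\{u,v\}$. In the gauge case the other factors of \eqref{main} vanish
unless $x_{k+1}=q_{k+1}^2$. In both cases it therefore suffices to factorize
$C_i(x,y)$ for $y=u^2,v^2$. Linear combinations of the operators $B(z)$ realize
every symmetric polynomial that is affine in $x$ and in $y$. Take
\begin{equation}
\begin{aligned}
D_1&=(x+uv)(y+uv)-uv(u+v)^2\,,\\
D_2&=2xy-(u^2+v^2)(x+y)+2u^2v^2\,.
\end{aligned}
\end{equation}
Put $W=(u^2-v^2)(x-u^2)(x-v^2)$. At $y=u^2$ one finds $D_1D_2=u(u+v)W$ and
$C_i=-2uW$. At $y=v^2$ one finds $D_1D_2=-v(u+v)W$ and $C_i=2vW$. So $C_i$ can be
replaced by $-2D_1D_2/(u+v)$.
\end{proof}

For differential forms this is the factorization of \cite{GS}, restricted to
constant curvature. Propositions~\ref{prop:main}, \ref{prop:nogo} and
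\ref{prop:yes} decide whether a second-order factorization exists for all
rectangular diagrams, and for all depth-one gauge fields whose diagram has two
blocks. For instance, the wave operator of a symmetric tensor of rank $s$ has one
if and only if $s\leq1$ or $r<s+\frac n2-1$. The question remains open when all
resonant indices have $\lambda_{i-1}-\lambda_i=1$ and
Proposition~\ref{prop:yes} does not apply. Formula \eqref{main} and
Proposition~\ref{prop:split} hold in these cases too.

\appendix

\section{Proof of Lemma~\ref{lem:grad}}\label{app}

We compute one determinant in two bases. The argument is in the spirit of the
characteristic identities of \cite{Gould}.

Let $L_{AB}$ and $E_{AB}$, with $A,B=0,\dots,n$, be the anti-Hermitian generators
of $so(n+1)$ in $V_\alpha$ and in $\CC^{n+1}$. Let $f_A$ be the standard basis of
$\CC^{n+1}$. Denote by $\iota:V_\lambda\to V_\alpha$ the isometric embedding, and
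by $\pi_\mu$ the projector of $V_\alpha$ onto its $so(n)$-submodule $V_\mu$, if
there is one.

The fields of type $\alpha$ are the functions $\phi_v(g)=\iota^*g^{-1}v$ on
$Spin(n+1)$, with $v\in V_\alpha$. Up to a conventional sign,
$\nabla_a\phi_v=\iota^*L_{a0}\,g^{-1}v$. The map
$v\mapsto\sum_af_a\otimes\iota^*L_{a0}v$ commutes with $so(n)$. So $G_\mu\phi_v$
is obtained by inserting $\pi_\mu$ in front of $g^{-1}v$. Schur orthogonality
then gives
\begin{equation}\label{norm}
g_\mu=\sum_{a=1}^n\|\pi_\mu L_{a0}\,\iota v_0\|^2
\end{equation}
for any unit vector $v_0\in V_\lambda$. In particular, $g_\mu=0$ if $V_\mu$ does
not occur in $V_\alpha$.

Consider the operator
\begin{equation}
\Omega=\frac{n-1}2-\sum_{A<B}E_{AB}\otimes L_{AB}
\end{equation}
acting on $H=\mathrm{Hom}_{so(n)}(V_\lambda,\CC^{n+1}\otimes V_\alpha)$.

One basis of $H$ is labelled by the components
$V_\beta\subset\CC^{n+1}\otimes V_\alpha$ that contain $V_\lambda$. In this basis
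$\Omega$ is diagonal, with entries $z_\beta=\half(c(\beta)-c(\alpha)-1)$. Thus
$z_{\alpha\pm e_i}=\pm a_i$ and $z_\alpha=-\half$.

A second orthonormal basis consists of $f_0\otimes\iota$ and of the embeddings
$V_\lambda\to\CC^n\otimes V_\mu$. Here $\mu$ runs over the components of
$\CC^n\otimes V_\lambda$ that occur in $V_\alpha$. The terms of $\Omega$ without
the index $0$ are diagonal in this basis, with entries $\frac{n-1}2$ and
$-w_\mu$. The remaining terms connect only $f_0\otimes\iota$ with the other basis
vectors. By \eqref{norm}, these matrix elements have squared modulus $g_\mu$.
Computing $\det(u+\Omega)$ in both bases, we get
\begin{equation}\label{ratio}
u+\frac{n-1}2-\sum_\mu\frac{g_\mu}{u-w_\mu}
=\frac{\prod_\beta(u+z_\beta)}{\prod_\mu(u-w_\mu)}\,,
\end{equation}
where the products run over the labels of the two bases.

We claim that the ratio does not change if the products are extended to the full
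lists of candidates. These are $\alpha\pm e_i$, together with $\alpha$ for even
$n$, and $\lambda\pm e_b$, together with $\lambda$ for odd $n$. The branching
rule is the chain of inequalities $a_1>l_1>a_2>\cdots$. It ends with $a_m>|l_m|$
for even $n$ and with $l_m>|a_{m+1}|$ for odd $n$. A candidate is missing only
when two neighbours in the chain differ by $\half$, and the missing factors
cancel in pairs:
\begin{itemize}
\item If $a_i=|l_i|+\half$, then $\alpha-e_i$ and the $\mu$ that increases
$|l_i|$ are missing. Both factors equal $u-a_i$. If moreover $l_i=0$, there is a
second such $\mu$, and $\beta=\alpha$ is missing too. These two factors equal
$u-\half$.
\item If $|a_{i+1}|=l_i-\half$, then $\lambda-e_i$ and the $\beta$ that increases
$|a_{i+1}|$ are missing. Both factors equal $u+|a_{i+1}|$. If moreover
$a_{i+1}=0$, there is a second such $\beta$, and $\mu=\lambda$ is missing too.
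These two factors equal $u$.
\end{itemize}
Hence the right-hand side of \eqref{ratio} is
\begin{equation}
\frac{\prod_i(u^2-x_i)}{\prod_{b=1}^m(u-\half-l_b)(u-\half+l_b)}\times
\begin{cases}u-\half\,,&n\text{ even},\\ 1/u\,,&n\text{ odd}.\end{cases}
\end{equation}
For $i\notin I$ one has $u^2-x_i=(u-p_i)(u+q_i)$. Cancelling these factors gives
\eqref{gen}.

\end{document}
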